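\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\Om{\Omega}
\def\into{\int_\Omega}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}

\title[Optimal a priori bounds for quasilinear parabolic equations]{Optimal global a priori bounds for quasilinear parabolic equations with nonstandard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the range of growth exponents for which weak solutions of quasilinear parabolic problems with $p(t,x)$-structure and nonlinear boundary condition are bounded whenever their initial values are. This range contains the critical exponents, in the domain and on the boundary, and goes beyond them where $p<2N/(N+2)$. The function $p$ is log-H\"older continuous in space and only measurable in time. The a priori bound is a power in the subcritical case and an exponential in the critical case, and both rates are sharp. Continuity of $p$ does not suffice: for a continuous exponent, the $p(t,x)$-Laplace evolution with zero data can have an unbounded weak solution.
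\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the boundedness of weak solutions to parabolic problems governed by a variable exponent. Fix a bounded Lipschitz domain $\Om\subset\R^N$, $N\ge2$, with boundary $\Gamma$ and outer normal $\nu$. Put $Q_T=(0,T)\times\Om$ and $\Gamma_T=(0,T)\times\Gamma$. For $u_0\in L^2(\Om)$ we consider
\begin{equation}\label{problem}
\begin{aligned}
u_t-\dive\cA(t,x,u,\nabla u)&=\cB(t,x,u,\nabla u)&&\text{in }Q_T,\\
\cA(t,x,u,\nabla u)\cdot\nu&=\cC(t,x,u)&&\text{on }\Gamma_T,\\
u(0,\cdot)&=u_0&&\text{in }\Om.
\end{aligned}
\end{equation}
The model for the principal part is $\Delta_{p(t,x)}u=\dive(|\nabla u|^{p(t,x)-2}\nabla u)$. Winkert-Zacher \cite[Theorem 1.1]{WZ} obtained global bounds for \eqref{problem} under two restrictions. The growth exponents of the lower order terms are continuous and strictly less than
\[
p^*=p\,\frac{N+2}{N}\quad\text{in the domain},\qquad p_*=p\,\frac{N+2}{N}-\frac2N\quad\text{on the boundary},
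\]
and $p$ is log-H\"older continuous jointly in $(t,x)$. Our aim is to find out how far these restrictions can be relaxed.

Writing $r'=r/(r-1)$, we work with the following hypotheses. The structure conditions in (H) are those of \cite{WZ}.
\begin{enumerate}[leftmargin=0.9cm]
\item[(H)] $\cA,\cB,\cC$ are Carath\'eodory functions. There are positive constants $a_i,b_j,c_l$ and bounded measurable exponents $q_1\ge p$ on $Q_T$ and $q_2\ge p$ on $\Gamma_T$ such that, for a.a.\ $(t,x)$ and all $s\in\R$, $\xi\in\R^N$,
\begin{align*}
\text{(H1)}\quad&|\cA(t,x,s,\xi)|\le a_0|\xi|^{p-1}+a_1|s|^{q_1/p'}+a_2,\\
\text{(H2)}\quad&\cA(t,x,s,\xi)\cdot\xi\ge a_3|\xi|^{p}-a_4|s|^{q_1}-a_5,\\
\text{(H3)}\quad&|\cB(t,x,s,\xi)|\le b_0|\xi|^{p/q_1'}+b_1|s|^{q_1-1}+b_2,\\
\text{(H4)}\quad&|\cC(t,x,s)|\le c_0|s|^{q_2-1}+c_1 .
\end{align*}
\item[(P)] The function $p:(0,T)\times\overline\Om\to[p^-,p^+]\subset(1,\infty)$ is measurable in $t$, and
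\[
|p(t,x)-p(t,y)|\le\frac{L}{\log(e+1/|x-y|)}\quad\text{for all }t\text{ and all }x\ne y.
\]
\item[(Q)] Almost everywhere,
\[
q_1\le\hat q_1:=\max(p^*,2),\qquad q_2\le\hat q_2:=1+\frac{\hat q_1}{p'}=\max\Big(p_*,\,3-\frac2p\Big).
\]
\end{enumerate}
By the \emph{data} we mean $N,\Om,p^\pm,L$ and the constants $a_i,b_j,c_l$. The time $T$ is not among them.

The notion of solution is also that of \cite{WZ}. Let
\begin{align*}
\mathcal W&=\{v\in C([0,T];L^2(\Om)):|\nabla v|\in L^{p(\cdot,\cdot)}(Q_T)\},\\
\mathcal V&=\mathcal W\cap W^{1,2}(0,T;L^2(\Om)).
\end{align*}
We call $u\in\mathcal W$ a \textbf{weak solution} (\textbf{subsolution}, \textbf{supersolution}) if
\begin{equation}\label{weak}
\begin{split}
&-\into u_0\ph(0)\,dx-\int_{Q_T}u\ph_t\,dxdt+\int_{Q_T}\cA(t,x,u,\nabla u)\cdot\nabla\ph\,dxdt\\
&\qquad=(\le,\ \ge)\int_{Q_T}\cB(t,x,u,\nabla u)\ph\,dxdt+\int_{\Gamma_T}\cC(t,x,u)\ph\,d\sigma dt
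\end{split}
\end{equation}
for every nonnegative $\ph\in\mathcal V$ with $\ph(T)=0$. Here $\sigma$ is the surface measure. With $y_+=\max(y,0)$ we set
\begin{gather*}
\kappa_0=\max\Big(1,\esssup_\Om u_0\Big),\qquad S(u)=\max\Big(\esssup_{Q_T}u,\ \esssup_{\Gamma_T}u\Big),\\
I(u)=\int_{Q_T}u_+^{q_1(t,x)}dxdt+\int_{\Gamma_T}u_+^{q_2(t,x)}d\sigma dt .
\end{gather*}

\begin{theorem}\label{main}
Assume (H), (P) and (Q).
\begin{enumerate}[leftmargin=0.8cm]
\item[(A)] Let $u$ be a weak subsolution of \eqref{problem} with $\kappa_0<\infty$. Then $I(u)<\infty$, and for every $\eps>0$
\begin{equation}\label{general}
S(u)\le\kappa_0^{1+\eps}\exp\big(C(1+T+I(u))\big).
\end{equation}
If $q_1\le p^*$ and $q_2\le p_*$, then
\begin{equation}\label{critical}
S(u)\le2\kappa_0\exp\big(C\,I(u)\big).
\end{equation}
If $q_1\le p^*-\theta p/N$ and $q_2\le p_*-\theta(p-1)/N$ for some $\theta\in(0,2)$, then
\begin{equation}\label{subcritical}
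S(u)\le2\max\big(\kappa_0,\ (C\,I(u))^{1/\theta}\big).
\end{equation}
The constant $C$ depends only on the data, and on $\eps$ in \eqref{general} and $\theta$ in \eqref{subcritical}.
\item[(B)] If $u$ is a weak supersolution and $u_0$ is essentially bounded below, the same estimates hold with $-u,-u_0$ in place of $u,u_0$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Under (H), (P) and (Q), every weak solution of \eqref{problem} with $u_0\in L^\infty(\Om)$ belongs to $L^\infty(Q_T)$, and its trace belongs to $L^\infty(\Gamma_T)$.
\end{corollary}

The hypotheses of \cite[Theorem 1.1]{WZ} imply, by compactness, those of \eqref{subcritical} for some $\theta>0$. That theorem is therefore contained in Theorem \ref{main}, now with constants independent of $T$. The next result shows that the range (Q), the rates in \eqref{critical} and \eqref{subcritical}, and the modulus in (P) are optimal.

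\begin{theorem}\label{sharp}
Let $\Om=(-1,1)^{N-1}\times(0,1)$ and $T=1$. In (A) and (B), let $p>1$, $q_1$ and $q_2$ be constants.
\begin{enumerate}[leftmargin=0.8cm]
\item[(A)] If $q_1>\hat q_1$ and $q_2=p$, or if $q_1=p$ and $q_2>\hat q_2$, then some problem satisfying (H) with $u_0\in L^\infty(\Om)$ has a weak solution with $I(u)<\infty$ and $S(u)=\infty$.
\item[(B)] Let $\theta\in[0,2)$ with $p^*-\theta p/N>2$. Let $(q_1,q_2)$ be either $(p^*-\theta p/N,\,p)$ or $(p,\,p_*-\theta(p-1)/N)$. Then there are $c>0$ and weak solutions $u_n$ of problems with common data and $\kappa_0=1$ such that $I(u_n)\to\infty$ and
\[
S(u_n)\ge c\,I(u_n)^{1/\theta}\ \text{ if }\theta>0,\qquad S(u_n)\ge e^{cI(u_n)}\ \text{ if }\theta=0.
\]
\item[(C)] Let $\omega$ be a concave modulus of continuity with $\limsup_{r\to0}\omega(r)\log\frac1r=\infty$. There is an exponent $p=p(x)\ge2$ with modulus $\omega$ for which \eqref{critical} fails. More precisely, there are bounded weak subsolutions $u_n$ of problems satisfying (H) with $q_1=p^*$, $q_2=p$ and common constants such that $I(u_n)\to0$, while the quotient of $S(u_n)$ by the corresponding $\kappa_0$ tends to $\infty$.
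\end{enumerate}
\end{theorem}

For subcritical growth and $p$ independent of $t$, continuity of $p$ is enough for boundedness, see \cite[Theorem 1.3]{WZ}. One may hope that the same holds when $p$ depends on $t$. This is false even for the model equation.

\begin{theorem}\label{counter}
For all $N\ge2$ and $T>0$ there are a bounded Lipschitz domain $\Om\subset\R^N$ and a continuous function $p:\overline Q_T\to[\frac32,\frac52]$ with
\[
|p(t,x)-p(t',x')|\le C\,\frac{\log\log(1/d)}{\log(1/d)}\qquad\text{for small }d=|t-t'|+|x-x'|,
\]
such that the problem
\[
u_t=\Delta_{p(t,x)}u\ \text{ in }Q_T,\qquad|\nabla u|^{p(t,x)-2}\nabla u\cdot\nu=0\ \text{ on }\Gamma_T,\qquad u(0,\cdot)=0
\]
has a weak solution $u\in\mathcal W$ with $u(t)\notin L^\infty(\Om)$ for a.a.\ $t\in(0,T)$.
\end{theorem}

In particular, weak solutions of this problem are not unique. Two points are left open. We do not claim that \eqref{general} is sharp. We also do not decide whether boundedness alone, without the estimate \eqref{critical}, holds for all moduli strictly between those of (P) and Theorem \ref{counter}.

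Three ideas enter the proofs. First, the parabolic embeddings of \cite{WZ} are replaced by level set inequalities on single time slices, localized at a length that shrinks with the level. No exponent is lost in this way. Second, we regularize the weak formulation by finitely many spatial averages, as in the mass lumping of finite element methods. This works up to a Lipschitz boundary and uses no regularity of $p$ in time. Third, for Theorem \ref{counter} we set a saddle point of the exponent in motion. Solutions can jump across a moving saddle, whereas test functions in $\mathcal V$ cannot.

We turn to earlier work. The De Giorgi method for constant $p$ is presented in DiBenedetto \cite{DiB}. For $p=2$, the power $p^*-1=1+4/N$ is the familiar $L^2$-critical power of the semilinear heat equation, see Brezis-Cazenave \cite{BC}. Splitting time into intervals on which a critical norm is small is a standard device for critical evolution equations. For variable exponents, Antontsev-Shmarev \cite{AS} proved $L^\infty$-bounds for Dirichlet problems. Recently Ciani-Savchenko-Skrypnik-Zozulia \cite{CSSZ} proved local boundedness for doubly nonlinear equations without lower order terms, including a limiting case, under the logarithmic condition in $(t,x)$. In the elliptic case, boundedness at critical growth is due to Ho-Kim-Winkert-Zhang \cite{HKWZ}, and to Ho-Winkert \cite{HW} for double phase operators.

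The observation that the equation makes time regularity of $p$ unnecessary is due to Bul\'\i\v cek-Gwiazda-Skrzeczkowski \cite{BGS}, who studied existence and uniqueness for the Dirichlet problem. Bul\'\i\v cek-Wo\'znicki \cite{BW} extended it to integrable data and suggested that the spatial logarithmic condition may be unavoidable. Theorem \ref{sharp}(C) is in the spirit of the example of Pick-R\r u\v zi\v cka \cite{PR} for the maximal operator. The saddle point exponent goes back to Zhikov \cite{Z86}. For continuous versions of it we refer to Zhikov \cite{Z04}, H\"ast\"o \cite{Ha} and Balci-Diening-Surnachev \cite{BDS}. Alkhutov-Zhikov constructed $H$- and $W$-solutions of parabolic problems for measurable $p$ in \cite{AZ10}, and proved uniqueness for log-H\"older continuous $p$ in \cite{AZ14}.

Section \ref{S2} contains the level set inequalities, and Section \ref{S3} justifies testing with truncations of a subsolution. Theorems \ref{main}, \ref{sharp} and \ref{counter} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}, respectively.

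\section{Preliminaries and embedding inequalities}\label{S2}

The space $L^{p(\cdot,\cdot)}(Q_T)$ consists of the measurable $f$ with $\int_{Q_T}|f|^p<\infty$. With the Luxemburg norm it is separable and reflexive, and its dual is $L^{p'(\cdot,\cdot)}(Q_T)$, see \cite[Chapter 3]{DHHR}. In Sections \ref{S2}--\ref{S4}, $C$ stands for constants depending on the data and on the parameters of the statement at hand.

The set $\overline\Om$ is a finite union of bi-Lipschitz images of $[0,1]^N$, chosen so that $\Gamma$ is the union of the images of the bottom faces of some of these cubes. Divide each cube into closed subcubes of side $\ell=1/n$, $n\in\mathbb N$. We call their images $U$ the \emph{cells of size $\ell$}. Let $\Gamma_U$ be the image of the part of the subcube lying in one of the distinguished bottom faces; it may be empty. The cells cover $\overline\Om$ with bounded overlap, the sets $\Gamma_U$ cover $\Gamma$, and
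\[
|U|\ge c_\Om\ell^N,\qquad\diam U\le C\ell .
\]
The trace and Poincar\'e inequalities on a cube give, for bounded $w\in W^{1,1}(\Om)$,
\begin{equation}\label{trace}
\int_{\Gamma_U}|w|\,d\sigma\le C\int_U\big(|\nabla w|+\ell^{-1}|w|\big)dx,
\end{equation}
and, if $w$ vanishes on at least half of $U$,
\begin{equation}\label{poinc}
\int_U|w|^sdx+\ell\int_{\Gamma_U}|w|^sd\sigma\le C\ell^s\int_U|\nabla w|^sdx,\qquad1\le s\le p^+.
\end{equation}

In the next two statements $p$ denotes a time slice $p(t,\cdot)$, and the constants do not depend on $t$. By (P), for $a\ge1$ and $\rho>0$,
\begin{equation}\label{log}
a^{\max_Up-\min_Up}\le C(\rho)\qquad\text{for every cell $U$ of size }\ell\le a^{-\rho}.
\end{equation}
We put $\delta=(p^--1)/N$.

\begin{lemma}\label{level}
For each $\rho>0$ there are $\eta_0,C>0$ with the following property. Let $v\in W^{1,1}(\Om)$, $1\le a<b\le2a$ and $0<\eta\le\eta_0$, and suppose that $|\{v>s\}|\le\eta s^{-N\rho}$ for all $s\ge a$. Then
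\[
\int_{\{v>b\}}v^{(1+\rho)p}dx+\int_{\Gamma\cap\{v>b\}}v^{1+(1+\rho)(p-1)}d\sigma\le C\eta^\delta\Big(\frac a{b-a}\Big)^{p^+}\!\!\int_{\{v>a\}}(1+|\nabla v|^p)\,dx .
\]
\end{lemma}

\begin{proof}
Put $a_i=2^ia$ and $b_i=2^ib$ for $i\ge0$. The intervals $(a_i,b_i)$ are disjoint, and $v\le4a_i$ on $\{b_i<v\le b_{i+1}\}$. It is therefore enough to show, for each $i$, that
\begin{equation}\label{band}
\begin{split}
&\int_{\{v>b_i\}}a_i^{(1+\rho)p}dx+\int_{\Gamma\cap\{v>b_i\}}a_i^{1+(1+\rho)(p-1)}d\sigma\\
&\qquad\le C\eta^\delta\Big(\frac a{b-a}\Big)^{p^+}\int_{\{a_i<v<b_i\}}(1+|\nabla v|^p)\,dx .
\end{split}
\end{equation}
Let $n$ be the integer part of $(c_\Om/(2\eta))^{1/N}a_i^\rho$ and let $\ell=1/n$. If $\eta_0$ is small, then $n\ge1$ and $a_i^\rho\ell\le C\eta^{1/N}\le1$. Every cell $U$ of size $\ell$ has measure at least $2\eta a_i^{-N\rho}$. Hence $w=\min((v-a_i)_+,b_i-a_i)$ vanishes on at least half of $U$. With $s=\min_Up$, inequality \eqref{poinc} yields
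\[
|U\cap\{v>b_i\}|+\ell\,\sigma(\Gamma_U\cap\{v>b_i\})\le C\Big(\frac\ell{b_i-a_i}\Big)^s\int_{U\cap\{a_i<v<b_i\}}(1+|\nabla v|^p)\,dx .
\]
Multiply this by $a_i^{(1+\rho)s}(a_i^\rho\ell)^{-1}$. On the left, the first measure gets a coefficient of at least $a_i^{(1+\rho)s}$, and the second gets the coefficient $a_i^{1+(1+\rho)(s-1)}$. By \eqref{log} we may replace $s$ by $p(x)$ in these powers. On the right, the factor in front of the integral becomes
\[
C(a_i^\rho\ell)^{s-1}\Big(\frac a{b-a}\Big)^s\le C\eta^\delta\Big(\frac a{b-a}\Big)^{p^+}.
\]
Summation over the cells gives \eqref{band}.
\end{proof}

\begin{theorem}\label{slice}
For each $\eps>0$ there are $\eta_1,C>0$ such that, whenever $v\in W^{1,1}(\Om)$, $\kappa\ge1$ and $\into(v-\kappa)_+^2dx\le\eta_1$,
\[
\int_{\{v>4\kappa\}}v^{\hat q_1}dx+\int_{\Gamma\cap\{v>4\kappa\}}v^{\hat q_2}d\sigma\le\eps\int_{\{v>\kappa\}}|\nabla v|^pdx+C\into(v-\kappa)_+^2dx .
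\]
\end{theorem}

\begin{proof}
Let $a=2\kappa$. Then
\[
|\{v>a\}|\le\int_{\{v>a\}}v^2dx\le4\into(v-\kappa)_+^2dx,
\]
so $|\{v>s\}|\le4\eta_1s^{-2}$ for $s\ge a$. For small $\eta_1$, Lemma \ref{level} with $\rho=2/N$ and $b=2a$ gives the required estimate for the integrals of $v^{p^*}$ and $v^{p_*}$. The volume integral of $v^2$ has just been estimated. It remains to treat $\Gamma_0=\{x\in\Gamma:p(x)<2N/(N+2)\}$, where $\hat q_2=1+2/p'$.

Put $a_i=2^ia$ and $w=\min((v-a_i)_+,a_i)$. Consider the cells of size $\ell=1/\lceil a_i^{2/N}\rceil$ for which $\Gamma_U$ meets $\Gamma_0$. For such a cell, $s=\min_Up<2N/(N+2)$, and so $1+\frac2N+\frac2{s'}\le2$. We multiply \eqref{trace} by $a_i^{2/s'}$, and use $a_i^{2/s'}\le a_i^{2/p'}$ and Young's inequality. For any $\eps'>0$ this gives
\begin{align*}
a_i^{1+2/s'}\sigma(\Gamma_U\cap\{v>2a_i\})&\le C\int_{U\cap\{a_i<v<2a_i\}}a_i^{2/p'}|\nabla v|\,dx+Ca_i^2|U\cap\{v>a_i\}|\\
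&\le\eps'\int_{U\cap\{a_i<v<2a_i\}}|\nabla v|^pdx+C(\eps')a_i^2|U\cap\{v>a_i\}|.
\end{align*}
By \eqref{log}, we have $v^{1+2/p'}\le Ca_i^{1+2/s'}$ on $\Gamma_U\cap\{2a_i<v\le4a_i\}$. Now sum over the cells and over $i\ge0$, note that $\sum_ia_i^2|\{v>a_i\}|\le2\int_{\{v>a\}}v^2dx$, and take $\eps'$ small.
\end{proof}

\begin{proposition}\label{embed}
Under (P), every $u\in\mathcal W$ satisfies
\[
\int_{Q_T}|u|^{\hat q_1}dxdt+\int_{\Gamma_T}|u|^{\hat q_2}d\sigma dt<\infty .
\]
\end{proposition}

\begin{proof}
The set $\{u(t):0\le t\le T\}$ is compact in $L^2(\Om)$. Hence $\sup_t\into(|u(t)|-\kappa)_+^2dx\to0$ as $\kappa\to\infty$. Apply Theorem \ref{slice} with $\eps=1$ and a large $\kappa$ to $|u(t)|$, and integrate in $t$.
\end{proof}

Let $\cA_u,\cB_u,\cC_u$ denote the nonlinearities evaluated along $u\in\mathcal W$. Under (H), (P) and (Q), Proposition \ref{embed} shows that $I(u)<\infty$ and that $|\cA_u|^{p'}$, $|\cB_u|^{q_1'}$, $|\cC_u|^{q_2'}$ are integrable. In particular, all terms in \eqref{weak} are finite.

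\section{Averaging operators and regularized weak formulation}\label{S3}

Flattening the boundary locally, one finds $K\ge4$ and $h_0\in(0,1]$ such that, for $x\in\overline\Om$, $h\le h_0$ and $v\in W^{1,1}(\Om)$,
\begin{equation}\label{ball}
|\Om_{x,h}|\ge K^{-1}h^N,\qquad\int_{\Om_{x,4h}}|v-\bar v|\,dy\le Kh\int_{\Om_{x,Kh}}|\nabla v|\,dy .
\end{equation}
Here $\Om_{x,h}=\Om\cap B(x,h)$, and $\bar v$ is the mean of $v$ over $\Om_{x,4h}$.

Choose a maximal $h$-separated set $\{x_i\}\subset\overline\Om$ and define
\[
\psi_i(x)=\frac{(2h-|x-x_i|)_+}{\sum_j(2h-|x-x_j|)_+},\qquad m_i=\into\psi_i\,dx,\qquad v_i=\frac1{m_i}\into v\psi_i\,dx .
\]
The $\psi_i$ form a finite Lipschitz partition of unity on $\overline\Om$ with bounded overlap, $|\nabla\psi_i|\le C/h$ and $m_i\ge h^N/C$. For $v\in L^1(\Om)$ we have
\begin{equation}\label{approx}
\sum_i\into|v-v_i|\psi_i\,dx\to0\qquad\text{as }h\to0,
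\end{equation}
because this holds for $v\in C(\overline\Om)$ and the sum is at most $2\|v\|_{L^1}$.

\begin{lemma}\label{smooth}
Assume (P). Let $u\in\mathcal W$, let $g:\R\to\R$ be bounded and Lipschitz, and put $\ph_h(t,x)=\sum_ig(u_i(t))\psi_i(x)$. As $h\to0$, the functions $\ph_h$ converge boundedly and in measure to $g(u)$, both on $Q_T$ and on $\Gamma_T$. Moreover, $\nabla\ph_h\rightharpoonup\nabla g(u)$ in $L^{p(\cdot,\cdot)}(Q_T)$.
\end{lemma}

\begin{proof}
We have $|\ph_h|\le\sup|g|$, and $\ph_h\to g(u)$ in $L^1(Q_T)$ by \eqref{approx}. Since $\sum_i\nabla\psi_i=0$, we can write $\nabla\ph_h(t,x)=\sum_i(g(u_i)-g(\bar u))\nabla\psi_i(x)$, where $\bar u$ is the mean of $u(t)$ over $\Om_{x,4h}$. By \eqref{ball},
\[
|\nabla\ph_h(t,x)|\le C_g\min\Big(\frac1h,\ \frac1{h^N}\int_{\Om_{x,Kh}}|\nabla u(t,y)|\,dy\Big).
\]
Let $s$ be the infimum of $p(t,\cdot)$ over $\Om_{x,Kh}$. The first bound and (P) give $|\nabla\ph_h|^{p(t,x)}\le C_g|\nabla\ph_h|^s$. The second bound and Jensen's inequality then give
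\[
|\nabla\ph_h(t,x)|^{p(t,x)}\le\frac{C_g}{h^N}\int_{\Om_{x,Kh}}\big(1+|\nabla u(t,y)|^{p(t,y)}\big)dy .
\]
Integrating, we see that $\nabla\ph_h$ is bounded in $L^{p(\cdot,\cdot)}(Q_T)$. Weak convergence follows by reflexivity.

Finally, put $w=\ph_h-g(u)$ and apply \eqref{trace} with $\ell=1$ to $|w|^{p^-}$. This shows that
\[
\int_{\Gamma_T}|w|^{p^-}d\sigma dt\le C\int_{Q_T}\big(|w|^{p^-}+|w|^{p^--1}|\nabla w|\big)dxdt,
\]
and the right-hand side tends to $0$ by H\"older's inequality.
\end{proof}

\begin{proposition}\label{chain}
Assume (H), (P), (Q), and let $u$ be a weak subsolution. Then $u(0)\le u_0$. For $\kappa\in\R$ and $0\le t_1<t_2\le T$, the function $w=(u-\kappa)_+$ satisfies
\[
\frac12\into w^2dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\into\cA_u\cdot\nabla w\,dxdt\le\int_{t_1}^{t_2}\!\!\into\cB_uw\,dxdt+\int_{t_1}^{t_2}\!\!\int_\Gamma\cC_uw\,d\sigma dt .
\]
\end{proposition}

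\begin{proof}
Take $\ph=(1-t/\tau)_+\psi(x)$ in \eqref{weak}, with $\psi\ge0$ Lipschitz, and let $\tau\to0$. This gives $u(0)\le u_0$.

The test functions $\zeta(t)\psi_i(x)$ show that $m_iu_i'\le f_i$ in $\mathcal D'(0,T)$, where
\[
f_i=-\into\cA_u\cdot\nabla\psi_i\,dx+\into\cB_u\psi_i\,dx+\int_\Gamma\cC_u\psi_i\,d\sigma\in L^1(0,T).
\]
Thus $u_i$ is a continuous function of bounded variation on $[0,T]$, and $m_i\,du_i\le f_i\,dt$ as measures. Let $g(s)=\min((s-\kappa)_+,n)$ and $G(s)=\int_\kappa^sg$. Since $g\ge0$, the chain rule for continuous functions of bounded variation gives $m_iG(u_i)|_{t_1}^{t_2}\le\int_{t_1}^{t_2}g(u_i)f_i\,dt$. Summing over $i$, we obtain the regularized formulation
\[
\sum_im_iG(u_i)\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\into\cA_u\cdot\nabla\ph_h\,dxdt\le\int_{t_1}^{t_2}\!\!\into\cB_u\ph_h\,dxdt+\int_{t_1}^{t_2}\!\!\int_\Gamma\cC_u\ph_h\,d\sigma dt .
\]
Let $h\to0$. As $G$ is Lipschitz, \eqref{approx} gives $\sum_im_iG(u_i(t))\to\into G(u(t))\,dx$ for every $t$. Lemma \ref{smooth} takes care of the other terms. We then let $n\to\infty$ by dominated convergence, since $\cA_u\cdot\nabla u$, $\cB_uw$ and $\cC_uw$ are integrable.
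\end{proof}

\section{Truncated energy estimates and proof of Theorem \ref{main}}\label{S4}

In this section (H), (P), (Q) hold and $u$ is a weak subsolution. For $\kappa\ge0$ we write $A_\kappa(t)=\{x\in\Om:u(t,x)>\kappa\}$, $\Gamma_\kappa(t)=\{x\in\Gamma:u(t,x)>\kappa\}$ and
\[
\lambda_\kappa(t)=\int_{A_\kappa(t)}u^{q_1}dx+\int_{\Gamma_\kappa(t)}u^{q_2}d\sigma .
\]
Note that $\lambda_\kappa$ is nonincreasing in $\kappa$, and that $\int_0^T\lambda_0\,dt=I(u)$. The first estimate is the counterpart of \cite[Proposition 4.1]{WZ}.

\begin{proposition}\label{energy}
There is a constant $M$, depending only on the data, such that if $\kappa\ge1$, $t_1<t_2$ and $u(t_1)\le\kappa$, then
\[
\into(u(t_2)-\kappa)_+^2dx+\int_{t_1}^{t_2}\!\!\int_{A_\kappa(t)}(1+|\nabla u|^p)\,dxdt\le M\int_{t_1}^{t_2}\lambda_\kappa\,dt .
\]
\end{proposition}

\begin{proof}
Where $u>\kappa\ge1$, conditions (H2)--(H4) and Young's inequality give
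\begin{gather*}
\cA_u\cdot\nabla u\ge a_3|\nabla u|^p-(a_4+a_5)u^{q_1},\qquad|\cC_u|(u-\kappa)\le(c_0+c_1)u^{q_2},\\
|\cB_u|(u-\kappa)\le b_0|\nabla u|^{p/q_1'}u+(b_1+b_2)u^{q_1}\le\frac{a_3}2|\nabla u|^p+Cu^{q_1}.
\end{gather*}
Insert these in Proposition \ref{chain}, and use $|A_\kappa(t)|\le\lambda_\kappa(t)$.
\end{proof}

The next proposition is the iteration step. It is important that $\theta$ may be zero or negative.

\begin{proposition}\label{step}
Let $\rho>0$ and $\theta=2-N\rho$. Suppose that $q_1\le(1+\rho)p$ and $q_2\le1+(1+\rho)(p-1)$. There is $\eps_0\in(0,1]$, depending only on the data and $\rho$, with the following property. If $k\ge1$, $u(t_1)\le k$ and
\[
E(\kappa):=\int_{t_1}^{t_2}\lambda_\kappa\,dt\le\eps_0\kappa^\theta\qquad\text{for all }\kappa\ge k,
\]
then $u(t)\le2k$ in $\Om$ for every $t\in[t_1,t_2]$, and $u\le2k$ a.e.\ on $(t_1,t_2)\times\Gamma$.
\end{proposition}

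\begin{proof}
Put $k_n=k(2-2^{-n})$, $B=2^{p^+}4^\delta$ and $Y_n=\eps_0B^{-n/\delta}$. We prove by induction that
\begin{equation}\label{ind}
E(\kappa)\le Y_n\kappa^\theta\qquad\text{for all }\kappa\ge k_n .
\end{equation}
For $n=0$ this is the hypothesis. Suppose that \eqref{ind} holds for $n$. Let $b\ge k_{n+1}$, $\tau=2^{-n-3}$ and $a=(1-\tau)b$. Then $(1-\tau)a\ge(1-2\tau)k_{n+1}\ge k_n$. For $s\ge a$ and $t\in[t_1,t_2]$, Proposition \ref{energy} at the level $(1-\tau)s$ gives
\[
(\tau s)^2|A_s(t)|\le\into\big(u(t)-(1-\tau)s\big)_+^2dx\le ME((1-\tau)s)\le CY_ns^\theta .
\]
Hence $|A_s(t)|\le\eta s^{-N\rho}$ with $\eta=C_14^nY_n$. Since $B^{1/\delta}\ge4$, we have $\eta\le C_1\eps_0\le\eta_0$ if $\eps_0$ is small. We apply Lemma \ref{level} to $u(t)$, integrate in $t$, and use Proposition \ref{energy} at the level $a$:
\[
E(b)\le C\eta^\delta\tau^{-p^+}\int_{t_1}^{t_2}\!\!\int_{A_a(t)}(1+|\nabla u|^p)\,dxdt\le CB^nY_n^\delta E(a)\le C_2\eps_0^\delta Y_nb^\theta .
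\]
If $C_2\eps_0^\delta\le B^{-1/\delta}$, this is \eqref{ind} for $n+1$. Letting $n\to\infty$, we find $E(2k)=0$. The assertion follows because $u\in C([0,T];L^2(\Om))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We write $I=I(u)$. Recall that $I<\infty$ and $u(0)\le\kappa_0$.

\textbf{(I) Subcritical growth.} Take $\rho=(2-\theta)/N$, $[t_1,t_2]=[0,T]$ and $k=\max(\kappa_0,(I/\eps_0)^{1/\theta})$ in Proposition \ref{step}. For $\kappa\ge k$ we have $E(\kappa)\le I\le\eps_0\kappa^\theta$. Hence $S(u)\le2k$, which is \eqref{subcritical}.

\textbf{(II) Critical growth.} Now $\rho=2/N$ and $\theta=0$. Divide $[0,T]$ into $n=\lfloor I/\eps_0\rfloor+1$ intervals, on each of which the integral of $\lambda_0$ is at most $\eps_0$. Apply Proposition \ref{step} on these intervals in turn, with $k=\kappa_0,2\kappa_0,4\kappa_0,\dots$. We obtain $S(u)\le2^n\kappa_0\le2\kappa_02^{I/\eps_0}$, which is \eqref{critical}.

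\textbf{(III) Decay in the level under (Q).} For every $\eps'>0$, every $\kappa\ge1$ and a.a.\ $t$,
\begin{equation}\label{dich}
\lambda_{4\kappa}(t)\le\eps'\int_{A_\kappa(t)}|\nabla u|^pdx+C(\eps')(1+\lambda_0(t))\into(u(t)-\kappa)_+^2dx .
\end{equation}
Indeed, if the last integral is at most $\eta_1$, this follows from Theorem \ref{slice}. Otherwise it follows from $\lambda_{4\kappa}\le\lambda_0$.

Fix $m\ge N$ and an integer $n\ge0$. With $\kappa_j=2^j\kappa_0$, define the following functions of $t$:
\[
y=\sum_{j=0}^n2^{mj}\!\into(u-\kappa_j)_+^2dx,\quad D=\sum_{j=0}^n2^{mj}\!\int_{A_{\kappa_j}}\!|\nabla u|^pdx,\quad\Lambda=\sum_{j=0}^n2^{mj}\lambda_{\kappa_j}.
\]
Proposition \ref{energy} gives
\begin{equation}\label{sum1}
y(t)+\int_0^tD\le M\int_0^t\Lambda .
\end{equation}
In $\Lambda$ we estimate the terms with $j\le1$ by a multiple of $\lambda_0$. For the others we use \eqref{dich} with $\kappa=\kappa_{j-2}$ and $\eps'=4^{-m}/(2M)$. This gives
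\begin{equation}\label{sum2}
\Lambda\le\frac D{2M}+C(1+\lambda_0)(1+y),
\end{equation}
where $C$ depends on $m$ but not on $n$. Put $Z(t)=1+\int_0^t\Lambda$. From \eqref{sum1} and \eqref{sum2} we get $Z(t)\le1+C\int_0^t(1+\lambda_0)Z$, and Gronwall's lemma yields $Z(T)\le e^{C(T+I)}$. In particular, $\int_0^T\lambda_{\kappa_n}dt\le2^{-mn}e^{C(T+I)}$ for all $n$. Therefore
\begin{equation}\label{decay}
\int_0^T\lambda_\kappa\,dt\le\Big(\frac{2\kappa_0}\kappa\Big)^me^{C(T+I)}\qquad\text{for all }\kappa\ge\kappa_0 .
\end{equation}

\textbf{(IV) The general bound.} Since $\hat q_1\le2p$ and $\hat q_2\le1+2(p-1)$, Proposition \ref{step} is available with $\rho=1$ and $\theta=2-N$. By \eqref{decay}, its hypothesis holds on $[0,T]$ for
\[
k=\big(\eps_0^{-1}(2\kappa_0)^me^{C(T+I)}\big)^{1/(m+2-N)}\ge\kappa_0 .
\]
Choosing $m$ so large that $m/(m+2-N)\le1+\eps$, we arrive at \eqref{general}.

\textbf{(V) Supersolutions.} If $u$ is a supersolution, then $-u$ is a subsolution for the nonlinearities $-\cA(t,x,-s,-\xi)$, $-\cB(t,x,-s,-\xi)$ and $-\cC(t,x,-s)$. These satisfy (H) with the same constants, so (B) follows from (A).
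\end{proof}

\section{Blow-up profiles and proof of Theorem \ref{sharp}}\label{S5}

We write $f\approx g$ if $f/g$ lies between two positive constants.

\begin{proof}[Proof of Theorem \ref{sharp}]
\textbf{(I) The profile.} Let $p$ be constant, and let $\rho>0$ be such that $q:=(1+\rho)p>2$. Put
\[
\tilde q=q-\rho=1+\frac q{p'},\qquad\theta=2-N\rho,\qquad\beta=\frac{q-2}\rho,
\]
and fix an even integer $\gamma\ge\beta$. For $t<1$ and $x_N\ge0$ define
\[
h=\big(|x|^\gamma+(1-t)^{\gamma/\beta}\big)^{1/\gamma},\qquad R=x_N+h,\qquad u=R^{-1/\rho}.
\]
Then $h\le R\le2h$, $1\le\partial_NR\le|\nabla R|\le2$ and $0\le-R_t\le h^{1-\beta}/\beta$. It follows that
\begin{equation}\label{prof}
\begin{gathered}
-\partial_Nu\approx|\nabla u|\approx u^{1+\rho},\qquad0\le u_t\le Cu^{q-1},\\
u\le|x|^{-1/\rho},\qquad u^{q-2}\le(1-t)^{-1}.
\end{gathered}
\end{equation}
By the last two bounds, for $s\ge1$ the set $\{u>s\}$ has measure at most $Cs^{\theta-q}$ in $(-\infty,1)\times\Om$, and at most $Cs^{\theta-\tilde q}$ in $(-\infty,1)\times\Gamma$. Thus, on any time interval $J\subset(-1,1)$ on which $u\le S$, where $1\le S\le\infty$,
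\begin{equation}\label{Iprof}
\int_J\into u^q\,dxdt+\int_J\int_\Gamma u^{\tilde q}\,d\sigma dt\le C\Big(1+\int_1^Ss^{\theta-1}ds\Big).
\end{equation}

\textbf{(II) Two problems solved by the profile.} First take
\[
\cA=|\xi|^{p-2}\xi-\frac{|\nabla u|^{p-2}\nabla u}{u^{q/p'}}\,|s|^{q/p'},\qquad\cB=\frac{u_t}{u^{q-1}}\,|s|^{q-1},\qquad\cC=0 .
\]
The two quotients are bounded functions of $(t,x)$, by \eqref{prof}. So (H) holds with $(q_1,q_2)=(q,p)$. Since $\cA_u=0$ and $\cB_u=u_t$, the profile solves this problem for $t<1$.

For the second problem put $\Psi=x_1u^{\tilde q-1}$ and
\[
F=(\partial_N\Psi)e_1-(\partial_1\Psi)e_N-e_N\int_{x_N}^\infty u_t(t,x_1,\dots,x_{N-1},z)\,dz .
\]
Then $\dive F=u_t$. From $|x_1|\le u^{-\rho}$ and $u_t\le Cu^{\tilde q-2}(-\partial_Nu)$ we get $|F|\le Cu^{\tilde q-1}\approx|\nabla u|^{p-1}$. Moreover,
\[
F\cdot\nabla u=(-\partial_Nu)\Big(u^{\tilde q-1}+\int_{x_N}^\infty u_t\,dz\Big)\ge c|\nabla u|^p .
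\]
With $a=F/|\nabla u|^{p-1}$ and $n=\nabla u/|\nabla u|$, define
\[
\cA=|\xi|^{p-2}\big((a\cdot n)\xi+(n\cdot\xi)a-(a\cdot\xi)n\big),\qquad\cB=0,\qquad\cC=\frac{F\cdot\nu}{u^{\tilde q-1}}\,|s|^{\tilde q-1}.
\]
Then $\cA\cdot\xi=(a\cdot n)|\xi|^p\ge c|\xi|^p$, and (H) holds with $(q_1,q_2)=(p,\tilde q)$. Since $\cA_u=F$, the profile solves this problem as well.

\textbf{(III) Proof of (A).} Choose $\rho$ so that $q=q_1$ in the first case and $\tilde q=q_2$ in the second. In both cases $q>\max(p^*,2)$, and hence $\theta<0$. By \eqref{Iprof}, $I(u)<\infty$ and $|\nabla u|^p\approx u^q$ is integrable. Since $|x|^{-1/\rho}\in L^2(\Om)$, dominated convergence gives $u\in C([0,1];L^2(\Om))$. Also $u(0)\le1$ and $S(u)=\infty$.

It remains to verify \eqref{weak} up to $t=1$. A test function satisfies $\|\ph(t)\|_{L^2}\le C(1-t)^{1/2}$. Since $u^{q-1}\le u/(1-t)$, the function $u^{q-1}\ph$ is integrable over $Q_T$. Next, $u^{\tilde q-1}\in L^{p'}(Q_T)$ and $|\nabla u^{\tilde q-1}|\le Cu^{q-1}$. So the trace theorem in $W^{1,1}(\Om)$ shows that $u^{\tilde q-1}\ph$ is integrable over $\Gamma_T$. All terms in \eqref{weak} are thus finite. We obtain \eqref{weak} by integrating by parts on $(0,t)$ and letting $t\to1$.

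\textbf{(IV) Proof of (B).} Take $\rho=(2-\theta)/N$ and $u_n(t,x)=u(t-1/n,x)$, and shift the nonlinearities in time accordingly. Then $\kappa_0=1$ and $S(u_n)=n^{1/(q-2)}\to\infty$. By Theorem \ref{main}, $I(u_n)\to\infty$. By \eqref{Iprof}, for large $n$ we have $I(u_n)\le CS(u_n)^\theta$ if $\theta>0$, and $I(u_n)\le C\log S(u_n)$ if $\theta=0$.

\textbf{(V) Proof of (C).} Choose disjoint balls $B(x_n,3r_n)\Subset\Om$ with $r_n\to0$ such that $\omega_n:=\omega(r_n)\le1$ and $\omega_n\log(1/r_n)\to\infty$. Put
\[
p(x)=2+\sup_n\ \omega_n\min\big(1,(2-|x-x_n|/r_n)_+\big).
\]
By concavity, $p$ has the modulus $\omega$.

Fix $\Lambda>1$ and a large $n$. Write $r=r_n$, $z=|x-x_n|/r$, $q=(2+\omega_n)(N+2)/N$ and $k=r^{-2/(q-2)}$. Let
\[
F=-\frac kr\,f(z)\,\frac{x-x_n}{|x-x_n|},\qquad f(z)=\begin{cases}z&\text{if }z\le1,\\ \frac12z^{1-N}(3-z)_+&\text{if }z\ge1.\end{cases}
\]
This field is Lipschitz. We have $\dive F=-Nk/r^2$ for $z<1$, and $\dive F=\frac12z^{1-N}k/r^2$ for $1<z<3$. Let $\phi$ be the radial function with $|\nabla\phi|^{p-2}\nabla\phi=F$ that vanishes for $z\ge3$. Then $|\nabla\phi|\le k/r$, so $0\le\phi\le3k$. Since $p=2$ for $2\le z\le3$, we also have $\phi\ge ck$ for $z\le2$. With $\alpha=3^{-N}/2$ and $t_n=\alpha^{-1}r^2\log\Lambda$, set
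\[
\zeta(t)=\min(e^{\alpha t/r^2},\Lambda),\qquad u=\zeta(t)\phi(x)-N\Lambda kr^{-2}(t-t_n)_+ .
\]

Take $\cA=\zeta^{2-p}|\xi|^{p-2}\xi$ for $z<3$, and $\cA=|\xi|^{p-2}\xi$ elsewhere. For large $n$ the factor $\zeta^{2-p}$ lies in $[\frac12,1]$, and $\cA_u=\zeta F$. The quantity $u_t-\dive\cA_u$ is nonpositive for $t>t_n$. It is also nonpositive for $z>1$, by the choice of $\alpha$. For $t<t_n$ and $z<1$ it is at most
\[
C\zeta k/r^2=C\zeta k^{q-1}\le b_1u^{q-1}=b_1u^{p^*-1},
\]
with $b_1=b_1(N)$. So $u$ is a subsolution with $\cB=b_1|s|^{p^*-1}$, $\cC=0$ and $u_0=\phi$.

For large $n$ we have $S(u)=\Lambda\kappa_0$. Moreover, $u_+\le3\Lambda k$, and $u_+$ vanishes unless $z<3$ and $t<t_n+3r^2$. Hence
\[
I(u)\le C(\Lambda)k^qr^{N+2}=C(\Lambda)r^{N-4/(q-2)}\le C(\Lambda)r_n^{c\omega_n}\to0\qquad\text{as }n\to\infty .
\]
Letting $\Lambda\to\infty$ slowly with $n$ completes the proof.
\end{proof}

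\section{A rotating exponent and proof of Theorem \ref{counter}}\label{S6}

We use two classical results on monotone operators.
\begin{itemize}[leftmargin=0.6cm]
\item A bounded, continuous, monotone and coercive map from a separable reflexive Banach space to its dual is onto \cite[Chapter 2, Theorem 2.1]{Li}.
\item Let $\mathcal M$ be a monotone operator in a Hilbert space such that $\mathrm{Id}+\mathcal M$ is onto. For each $v_0\in D(\mathcal M)$ there is a Lipschitz curve $v$ in $D(\mathcal M)$ with $v(0)=v_0$ and $v'+\mathcal Mv=0$ for a.a.\ $t>0$ \cite[Proposition 2.2, Theorem 3.1]{Br}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{counter}]
It suffices to treat $N=2$. For $N>2$, take the product of the domain with $(0,1)^{N-2}$ and let $p,u$ be independent of the new variables. The mean of a test function over these variables is a test function in two dimensions.

\textbf{(I) The exponent.} Let $\Om=\{1<|x|<2\}\subset\R^2$. We use the coordinates $y=(y_1,y_2)=(|x|^2/2,\arg x)$, for which $dx=dy$. Gradients are taken in $x$; their lengths are comparable to those of the gradients in $y$. We write $\partial_2=\partial/\partial y_2$. The map $y\mapsto y+te_2$ is a rotation of $\Om$.

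Let $\omega(r)=3\log\log(1/r)/\log(1/r)$ for $r\le r_*$, and $\omega(r)=\omega(r_*)$ for $r\ge r_*$. Here $r_*$ is so small that $\omega$ is concave, nondecreasing and at most $\frac12$. Then $\int_0^1r^{\omega(r/4)/2}\,dr/r<\infty$. We may therefore choose disjoint discs $\{|y-z_n|<6r_n\}\subset\Om$, $n\ge1$, with
\begin{equation}\label{radii}
\sum_nn^2\int_0^{3r_n}r^{\omega(r/4)/2}\,\frac{dr}r<\infty .
\end{equation}
Let $H$ be the union of the hourglasses $z_n+\{|y_1|\le|y_2|\le r_n\}$. Measuring distances in $y$, we put
\[
\tilde p(y)=2+\omega(\dist(y,\Om\setminus H))-\omega(\dist(y,H)),\qquad p(t,y)=\tilde p(y-te_2).
\]
Then $\frac32\le p\le\frac52$, and $p$ has the asserted modulus of continuity. Let
\[
X=\{v\in L^2(\Om):|\nabla v|\in L^{\tilde p(\cdot)}(\Om)\}\subset W^{1,3/2}(\Om)\subset L^3(\Om).
\]
With its natural norm, $X$ is a separable reflexive Banach space.

\textbf{(II) Jump functionals.} Fix a smooth function $a$ on the unit circle which is odd in the second variable, is supported in $\{|y_1|\le|y_2|/2\}$, and satisfies $y_2a(y)\ge0$ and $\int|a|=1$. For $v\in X$ and $0<r\le r_n/2$ put
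\[
\mu_n(v,r)=\int_{S^1}a(e)\,v(z_n+re)\,de .
\]
The points $z_n+re$ with $a(e)\neq0$ have distance at least $r/4$ from $\Om\setminus H$. At these points $\tilde p'\le2-\omega(r/4)/2$. So $1/|y-z_n|$ belongs to $L^{\tilde p'(\cdot)}$ on the set they form. By H\"older's inequality,
\[
\int_0^{r_n/2}|\partial_r\mu_n(v,r)|\,dr\le C_n\|v\|_X,\qquad\text{and hence}\qquad\sup_r|\mu_n(v,r)|\le C_n\|v\|_X .
\]
Thus $J_n(v)=\lim_{r\to0}\mu_n(v,r)$ defines a bounded linear functional on $X$. It vanishes on smooth functions, and $|J_n(v)|\le\|v\|_{L^\infty}$. Consequently,
\[
V=\{v\in X:J_n(v)=0\text{ for all }n\}
\]
is closed in $X$ and dense in $L^2(\Om)$.

Let $\Theta$ be smooth on $\R^2\setminus\{0\}$, homogeneous of degree $0$, and equal to $\sign y_2$ for $|y_2|\ge|y_1|/2$. Let $\chi$ be smooth, with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. Put
\[
v^*=\sum_nn\,\Theta(y-z_n)\,\chi(|y-z_n|/r_n).
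\]
Where the gradient of the $n$-th term is nonzero, we have $\dist(y,H)\ge r/4$ with $r=|y-z_n|$. There $|\nabla v^*|^{\tilde p}\le Cn^2r^{\omega(r/4)-2}$. By \eqref{radii}, $v^*\in X$. Clearly $J_n(v^*)=n$. Hence every element of the closed affine space $K=v^*+V$ is unbounded.

\textbf{(III) Test functions do not jump.} Let $\ph\in\mathcal V$ and $\psi(t,y)=\ph(t,y+te_2)$. Then $\psi(t)\in X$ for a.a.\ $t$, and $\|\psi(t)\|_X$ is integrable. We claim that $\psi(t)\in V$ for a.a.\ $t$.

Choose $\chi_0\in C_c^\infty(0,1)$ with $\int_0^1\chi_0(s)s\,ds=1$, and put $f(y)=\chi_0(|y|)a(y/|y|)$. As $f$ is odd in $y_2$, we have $f=\partial_2d$ for some $d\in C_c^\infty(\R^2)$. For small $\eps$ let
\[
d_\eps(t,y)=\eps^{-1}d\big((y-z_n-te_2)/\eps\big).
\]
Then
\[
-\into\ph(t)\,\partial_td_\eps(t)\,dy=\int_0^1\chi_0(s)\,\mu_n(\psi(t),\eps s)\,s\,ds .
\]
The right-hand side tends to $J_n(\psi(t))$ as $\eps\to0$, and is bounded by $C_n\|\psi(t)\|_X$. For $\zeta\in C_c^\infty(0,T)$ we conclude that
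\[
\int_0^T\zeta(t)J_n(\psi(t))\,dt=\lim_{\eps\to0}\int_{Q_T}d_\eps\,(\zeta\ph)_t\,dydt=0 .
\]
The limit vanishes because $(\zeta\ph)_t\in L^2(Q_T)$, while $d_\eps$ is bounded in $L^2(Q_T)$ and the measure of its support tends to $0$. This proves the claim.

\textbf{(IV) Evolution in the rotating frame.} For $v,w\in X$ let
\[
\mathfrak a(v,w)=\into|\nabla v|^{\tilde p-2}\nabla v\cdot\nabla w\,dx-\into w\,\partial_2v\,dx .
\]
The last integral is a bounded bilinear form on $X$, and it vanishes for $w=v$. So $\mathfrak a$ is monotone, and Young's inequality gives
\begin{equation}\label{coerc}
\mathfrak a(v,v-z)\ge\frac12\into|\nabla v|^{\tilde p}dx-C(z)\qquad\text{for all }v,z\in X .
\end{equation}
Define an operator in $L^2(\Om)$ by setting $\mathcal Mv=f$ if $v\in K$ and $\mathfrak a(v,w)=(f,w)_{L^2}$ for all $w\in V$. It is monotone, since $K-K=V$. For $\tau>0$, apply the first result quoted above to the map
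\[
V\ni w\mapsto(v^*+w,\cdot)_{L^2}+\tau\mathfrak a(v^*+w,\cdot)\in V',
\]
which is coercive by \eqref{coerc}. We find that $\mathrm{Id}+\tau\mathcal M$ is onto.

Let $v_0^j$ solve $v_0^j+j^{-1}\mathcal Mv_0^j=0$. Testing with $v_0^j-z$, where $z\in K$, gives $\|v_0^j\|_{L^2}^2\le\|z\|_{L^2}^2+2C(z)/j$. Since $K$ is dense in $L^2(\Om)$, it follows that $v_0^j\to0$ in $L^2(\Om)$. Let $v^j$ be the Lipschitz solution of $v'+\mathcal Mv=0$ with $v^j(0)=v_0^j$. For a.a.\ $t$ we have $v^j(t)\in K$ and
\begin{equation}\label{rot}
(v^j_t,w)_{L^2}+\mathfrak a(v^j,w)=0\qquad\text{for all }w\in V .
\end{equation}

Take $w=v^j-v^*$ and use \eqref{coerc}. For each $j$, this shows that $v^j(t)$ is essentially bounded in $X$. After integration in $t$, it also shows that $\int_{Q_T}|\nabla v^j|^{\tilde p}$ is bounded uniformly in $j$. Taking $w=v^j-v^i$ in the equations for $v^j$ and $v^i$, we obtain
\begin{align*}
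&\frac12\|v^j(t)-v^i(t)\|_{L^2}^2+\int_0^t\!\!\into\big(|\nabla v^j|^{\tilde p-2}\nabla v^j-|\nabla v^i|^{\tilde p-2}\nabla v^i\big)\cdot\nabla(v^j-v^i)\,dxds\\
&\qquad=\frac12\|v_0^j-v_0^i\|_{L^2}^2 .
\end{align*}
Hence $v^j\to v$ in $C([0,T];L^2(\Om))$, with $v(0)=0$. By strict monotonicity and the uniform bound, $\nabla v^j$ is a Cauchy sequence in measure. It follows that $\nabla v\in L^{\tilde p(\cdot)}(Q_T)$, and that
\begin{equation}\label{flux}
|\nabla v^j|^{\tilde p-2}\nabla v^j\rightharpoonup|\nabla v|^{\tilde p-2}\nabla v\qquad\text{in }L^{\tilde p'(\cdot)}(Q_T).
\end{equation}
By Fatou's lemma, for a.a.\ $t$ some subsequence of $v^j(t)$ is bounded in $X$. As $K$ is weakly closed, $v(t)\in K$ for a.a.\ $t$.

\textbf{(V) Return to the fixed frame.} Put $u^j(t,y)=v^j(t,y-te_2)$ and $u(t,y)=v(t,y-te_2)$. Then $u\in\mathcal W$, $u(0)=0$, and $u(t)$ is unbounded for a.a.\ $t$. Moreover,
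\[
u^j_t(t,y)=(v_t^j-\partial_2v^j)(t,y-te_2),\qquad\text{so that}\qquad u_t^j\in L^\infty(0,T;L^{3/2}(\Om)).
\]
Let $\ph\in\mathcal V$ with $\ph(T)=0$. By step (III) we may take $w=\psi(t)$ in \eqref{rot}. Since rotations are isometries, this gives
\[
\int_{Q_T}\big(u_t^j\ph+|\nabla u^j|^{p-2}\nabla u^j\cdot\nabla\ph\big)dxdt=0 .
\]
Both $u^j_t\ph$ and $u^j\ph_t$ are integrable, the former because $\ph\in L^1(0,T;L^3(\Om))$. So we may integrate by parts in $t$:
\[
-\into v_0^j\ph(0)\,dx-\int_{Q_T}u^j\ph_t\,dxdt+\int_{Q_T}|\nabla u^j|^{p-2}\nabla u^j\cdot\nabla\ph\,dxdt=0 .
\]
Letting $j\to\infty$ with the help of \eqref{flux}, we see that $u$ is a weak solution with $u_0=0$.
\end{proof}

\end{document}
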